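\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\SDP}{\operatorname{SDP}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\chiv}{\chi_{\mathrm{vec}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Graphs with Large Theta Function and Bounded Grothendieck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Makarychev, Makarychev and Naor proved that the Grothendieck constant of a graph $G$ is $O(\log\vartheta(\ov G))$, leaving open whether this is always its order of magnitude. We show that it is not: as $\vartheta(\ov G)\to\infty$, the infimum of the Grothendieck constant of $G$ tends to the classical Grothendieck constant. We also prove a tight lower bound of $\Omega(\sqrt{\log\chiv(G)})$, where $\chiv$ is the vector chromatic number.
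\end{abstract}

\section{Introduction}

How well does semidefinite programming approximate a quadratic form supported on the edges of a given graph? For a graph $G=(V,E)$ and real weights $w=(w_{uv})_{uv\in E}$, put
\[
\OPT(w)=\max_{\sigma\in\{\pm1\}^V}\sum_{uv\in E}w_{uv}\sigma_u\sigma_v,
\qquad
\SDP(w)=\max_{a}\sum_{uv\in E}w_{uv}\ip{a_u}{a_v},
\]
where $a$ ranges over all assignments of unit vectors to the vertices. The \emph{Grothendieck constant} $K(G)$ is the least $K$ such that $\SDP(w)\le K\cdot\OPT(w)$ for all $w$. Grothendieck's inequality says that $K(G)$ is bounded on bipartite graphs. We write $\kappa$ for its supremum over bipartite graphs. This is the classical real Grothendieck constant, and $\kappa<2$ \cite{Krivine}.

The parameter $K(G)$ was introduced by Alon, Makarychev, Makarychev and Naor \cite{AMMN}, who proved that
\begin{equation}\label{eq:ammn}
\Omega(\log\omega(G))\le K(G)\le O(\log\vartheta(\ov G)).
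\end{equation}
Here $\omega$ is the clique number, $\vartheta$ is the Lov\'asz theta function and $\ov G$ is the complement of $G$. The two sides of \eqref{eq:ammn} agree for perfect graphs. Alon and Berger \cite{AB} showed that for random graphs it is the upper bound that gives the right order, so $\omega(G)$ does not determine the order of $K(G)$. These papers leave open the corresponding question for $\vartheta$.

\begin{problem}[see \cite{AMMN,AB}]\label{prob}
Is $K(G)=\Theta(\log\vartheta(\ov G))$ for every graph $G$?
\end{problem}

Kashin and Szarek \cite{KS} had earlier shown that $K(K_n)$ is unbounded. Besides random graphs, Alon and Berger \cite{AB} treated regular graphs all of whose nontrivial eigenvalues are small in absolute value. Bri\"et, de Oliveira Filho and Vallentin \cite{BOV} sharpened the upper bound for small $\vartheta(\ov G)$, and Laurent and Varvitsiotis \cite{LV} computed $K(G)$ for several special classes. See \cite{KN} for a survey. To our knowledge, it was not even known whether $K(G)$ must tend to infinity with $\vartheta(\ov G)$.

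Our main theorem answers Problem~\ref{prob} in the negative, and shows that a large theta function need not cost anything beyond the bipartite constant.

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ and every $\varepsilon>0$, there is a graph $G$ with
\[
q-\varepsilon\le\vartheta(\ov G)\le\chi(G)\le q
\qquad\text{and}\qquad
K(G)\le\kappa+\varepsilon .
\]
\end{theorem}

One step of the proof resembles work of Janzer and Yip \cite{JY} and of Luo and Xu \cite{LX} on short monochromatic odd cycles. Luo and Xu bound $\vartheta(\ov G)$ using a Gram matrix that is understood only on small balls, where its spectrum lies in a known interval. The growth of Chebyshev polynomials outside that interval then controls the global eigenvalue. We also pass from an interval to a point outside it, in our case to force $\vartheta(\ov G)$ to be large. In our construction, the Gram matrix of a vector coloring gives rise to a polynomial $f(s)$. The edges of $G$ determine $f$ only on a short interval near $0$, where the graph behaves much like a bipartite one. Chebyshev extrapolation carries this information to $s=1$, where it meets a positive semidefiniteness constraint.

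We complement Theorem~\ref{thm:main} with two lower bounds. The first shows that the constant $\kappa$ cannot be improved. The second shows that $K(G)$ does tend to infinity with the vector chromatic number $\chiv(G)$, a close relative of $\vartheta(\ov G)$ that satisfies $\omega(G)\le\chiv(G)\le\vartheta(\ov G)$.

\begin{theorem}\label{thm:lb}
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, every graph $G$ of sufficiently large average degree has $K(G)\ge\kappa-\varepsilon$.
\item[(b)] Every graph $G$ has $K(G)=\Omega\bigl(\sqrt{\log\chiv(G)}\bigr)$.
\end{enumerate}
\end{theorem}

A graph with $\vartheta(\ov G)\ge q$ has chromatic number at least $q$, so it has a subgraph of minimum degree at least $q-1$. Since $K$ does not increase on passing to subgraphs, Theorems~\ref{thm:main} and~\ref{thm:lb}(a) give
\[
\lim_{q\to\infty}\ \inf\{K(G):\vartheta(\ov G)\ge q\}=\kappa .
\]

Finally, the square root in Theorem~\ref{thm:lb}(b) is necessary, and $\vartheta(\ov G)$ cannot be replaced by $\chiv(G)$ in \eqref{eq:ammn}.

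\begin{theorem}\label{thm:sharp}
Let $q\ge2$ be an integer and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a graph $G$ with $q-\varepsilon\le\chiv(G)\le\chi(G)\le q$ and $K(G)=O(\sqrt{\log q})$, where the implied constant is absolute.
\item[(b)] There is a graph $G$ with $\chiv(G)\le2+\varepsilon$ and $K(G)>q$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelims} collects what we need about $K(G)$, the theta function and Chebyshev polynomials. The constructions behind Theorems~\ref{thm:main} and~\ref{thm:sharp} are in Section~\ref{sec:ub}, and Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple and have at least one edge. Logarithms are natural, and $|x|$ is the Euclidean norm of a vector $x$.

Let $(Z,\nu)$ be a finite probability space in which every point has positive measure. A \emph{walk} on $Z$ is a self-adjoint operator $P$ on $L^2(\nu)$ with nonnegative entries and $P\one=\one$. Equivalently, $\nu(z)P(z,z')$ is a symmetric probability distribution on $Z\times Z$ with marginals $\nu$. We call a pair drawn from this distribution a \emph{step} of $P$. Every walk has operator norm $1$. We write $J$ for the projection onto the constants. Operators act on vector-valued functions coordinatewise.

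\subsection{Grothendieck constant}

The values $\OPT(w)$ and $\SDP(w)$ do not change if we allow $\sigma\in[-1,1]^V$ and $|a_v|\le1$. Applying the separation theorem to the convex hull of the points $(\sigma_u\sigma_v)_{uv\in E}$ gives the following standard dual description.

\begin{lemma}\label{lem:dual}
If $K\ge K(G)$ and $|a_v|\le1$ for all $v$, then there is a random $\sigma\in\{\pm1\}^V$ with $\E\,\sigma_u\sigma_v=\ip{a_u}{a_v}/K$ for every edge $uv$.
\end{lemma}

The next lemma lets us absorb two kinds of error. Part (a) is the tensoring argument of \cite{AMMN}.

\begin{lemma}\label{lem:errors}
Let $w$ be real weights on the edges of $G$.
\begin{enumerate}
\item[(a)] If $\chi(G)\le q$ and $\alpha_v,\beta_v$ are vectors of norm at most $1$, then
\[
\sum_{uv\in E}w_{uv}\bigl(\ip{\alpha_u}{\beta_v}+\ip{\beta_u}{\alpha_v}\bigr)\le2q\SDP(w).
\]
\item[(b)] If $G$ has an orientation with all out-degrees at most $D$, then $\sum_{uv\in E}|w_{uv}|\le D(2D+1)\OPT(w)$.
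\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $a_v=(\alpha_v+\beta_v)/2$ and $b_v=(\alpha_v-\beta_v)/2$. Sending the color classes to the vertices of a regular simplex gives unit vectors $s_v$ with $\ip{s_u}{s_v}=-1/(q-1)$ on edges. The sum in question equals
\[
2\sum_{uv\in E}w_{uv}\ip{a_u}{a_v}+2(q-1)\sum_{uv\in E}w_{uv}\ip{b_u\otimes s_u}{b_v\otimes s_v}\le2q\SDP(w).
\]

(b) Every subgraph has average degree at most $2D$, so $\chi(G)\le2D+1$. Hence there are an independent set $I$ and a set $H$ of arcs, with distinct tails all lying in $I$, such that $H$ carries at least a $1/(D(2D+1))$ fraction of $\sum|w_{uv}|$. Give the vertices outside $I$ independent uniform signs. For each arc $u\to v$ of $H$ put $\sigma_u=\operatorname{sign}(w_{uv})\sigma_v$, and put $\sigma_u=0$ on the rest of $I$. Edges outside $H$ contribute zero in expectation, so $\OPT(w)\ge\sum_{uv\in H}|w_{uv}|$.
\end{proof}

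\subsection{Lov\'asz theta function}

We use the description of $\vartheta$ due to Karger, Motwani and Sudan \cite{KMS}.

\begin{definition}
A \emph{vector $k$-coloring} of $G$, for real $k\ge2$, is a family of unit vectors $(y_v)_{v\in V}$ with $\ip{y_u}{y_v}\le-1/(k-1)$ for every edge $uv$. It is \emph{strict} if equality holds for every edge. The least $k$ for which $G$ has a vector $k$-coloring is $\chiv(G)$, and the least $k$ for which it has a strict one is $\vartheta(\ov G)$.
\end{definition}

Thus $\chiv(G)\le\vartheta(\ov G)\le\chi(G)$. Let $\mathcal M(G)$ be the set of positive semidefinite $V\times V$ matrices that have unit diagonal and vanish on pairs of distinct nonadjacent vertices. It is well known that $\vartheta(\ov G)$ is the maximum of the largest eigenvalue $\lambda_1(M)$ over $M\in\mathcal M(G)$. The analogue for $\chiv$ is also a standard consequence of semidefinite duality; see \cite{Schrijver,Bilu}.

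\begin{lemma}\label{lem:gram}
The maximum of $\lambda_1(M)$ over all $M\in\mathcal M(G)$ with nonnegative entries is $\chiv(G)$.
\end{lemma}

\subsection{Chebyshev polynomials}

Let $T_k$ be the Chebyshev polynomial of degree $k$. If a real polynomial $p$ of degree at most $k$ satisfies $|p|\le1$ on $[-1,1]$, then
\begin{equation}\label{eq:cheb}
|p(x)|\le T_k(x)\le(2x)^k\qquad\text{for all }x\ge1;
\end{equation}
see \cite{Rivlin}. Our polynomials will have very large degree, but they will be bounded on a complex domain. The next two lemmas, which are forms of the classical propagation of smallness for analytic functions, adapt \eqref{eq:cheb} to this situation.

\begin{lemma}\label{lem:step}
Let $0<\eta\le1$, and let $f$ be a real polynomial with $|f|\le2$ on the complex disc $|s|\le8$ and $|f|\le\zeta$ on $[0,\eta]$. Then $|f|\le(4/\eta)^k\zeta+2^{-k}$ on $[0,1]$ for every integer $k\ge1$.
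\end{lemma}

\begin{proof}
By Cauchy's estimate, the coefficient of $s^i$ in $f$ is at most $2\cdot8^{-i}$ in absolute value. So the truncation $p$ of $f$ at degree $k$ satisfies $|f(s)-p(s)|\le\frac27(s/8)^k$ on $[0,1]$. In particular $|p|\le\zeta+\frac27(\eta/8)^k$ on $[0,\eta]$. Rescaling \eqref{eq:cheb} gives $|p|\le(4/\eta)^k\zeta+\frac27\,2^{-k}$ on $[0,1]$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:propagate}
For all $r,\eta,\xi\in(0,1)$, there are $\zeta\in(0,1)$ and a finite nonempty set $S\subseteq[0,\eta]$ with the following property. If a real polynomial $f$ satisfies $|f|\le2$ at all complex points within distance $r$ of $[0,1]$, and $|f|\le\zeta$ on $S$, then $|f(1)|\le\xi$.
\end{lemma}

\begin{proof}
Put $h=r/8$. We may assume that $\eta\le h/2$. Suppose that $s_0\in[0,1]$ and $|f|\le\zeta_1$ on $[s_0,s_0+\eta]$. Lemma~\ref{lem:step}, applied to $f(s_0+hs)$, gives
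\[
|f|\le(4h/\eta)^k\zeta_1+2^{-k}\qquad\text{on }[s_0+\eta,s_0+2\eta].
\]
This bound can be made as small as we wish by choosing first $k$ and then $\zeta_1$. Apply it for $s_0=0,\eta,2\eta,\dots$ until the point $1$ is covered. We obtain $\zeta_0\in(0,1)$, depending only on $r,\eta,\xi$, such that $|f|\le\zeta_0$ on $[0,\eta]$ implies $|f(1)|\le\xi$. Cauchy's estimate gives $|f'|\le2/r$ on $[0,1]$. So we may take $\zeta=\zeta_0/2$ and let $S$ be any finite $(r\zeta_0/4)$-dense subset of $[0,\eta]$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:ub}

We first describe a general way to turn walks into graphs with small Grothendieck constant. Fix an integer $q\ge2$ and a number $\theta\in(0,1/10]$, and put
\[
d=\lceil8\theta^{-2}\log(4q/\theta)\rceil .
\]
Fix a finite subset $X$ of the unit ball of $\R^d$ whose convex hull contains the ball of radius $1-\theta$ about the origin. Suppose that we are given $\gamma>0$, a finite probability space $(Z,\nu)$, and functions $F_x\colon Z\to[-1,1]$ for $x\in X$.

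\begin{definition}
An operator $P$ on $L^2(\nu)$ is \emph{$\gamma$-linear} if $\ip{F_x}{PF_{x'}}=\gamma\ip{x}{x'}$ for all $x,x'\in X$. A pair $z,z'\in Z^m$ is \emph{$\delta$-typical} if
\[
\Bigl|\frac1m\sum_{i=1}^mF_x(z_i)F_{x'}(z'_i)-\gamma\ip{x}{x'}\Bigr|\le\delta\qquad\text{for all }x,x'\in X.
\]
\end{definition}

Our first lemma rounds vectors to signs on any sparse graph whose edges are typical. The truncation of a Gaussian projection follows \cite{AMMN}.

\begin{lemma}\label{lem:round}
Let $G$ be a graph with $\chi(G)\le q$ that has an orientation with all out-degrees at most $D$, and put $\delta=\theta/(D(2D+1))$. Suppose that each vertex $v$ has a label $z_v\in Z^m$, and that the labels of any two adjacent vertices form a $\delta$-typical pair. Then $K(G)\le(1+12\theta)/\gamma$.
\end{lemma}

\begin{proof}
Fix weights $w$, and unit vectors $a_v\in\R^V$ attaining $\SDP(w)$. Let $\Gamma$ be a $d\times|V|$ matrix of independent standard Gaussians, and put $y_v=(1-2\theta)\Gamma a_v/\sqrt d$. Let $\hat y_v=y_v$ if $|y_v|\le1-\theta$, and $\hat y_v=0$ otherwise.

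Regard these random vectors as elements of a Hilbert space with inner product $\E\ip{\cdot}{\cdot}$. If $\hat y_v\ne y_v$, then $|\Gamma a_v|>(1+\theta)\sqrt d$. By Gaussian concentration, this has probability at most $e^{-\theta^2d/2}$. Since $\E|y_v|^4\le3$, Cauchy--Schwarz shows that $e_v=y_v-\hat y_v$ has norm at most $2e^{-\theta^2d/8}\le\theta/(2q)$. The vector $p_v=(y_v+\hat y_v)/2$ has norm at most $1$, and
\[
\ip{y_u}{y_v}-\ip{\hat y_u}{\hat y_v}=\ip{e_u}{p_v}+\ip{p_u}{e_v}.
\]
As $\E\ip{y_u}{y_v}=(1-2\theta)^2\ip{a_u}{a_v}$, Lemma~\ref{lem:errors}(a) gives
\[
\sum_{uv\in E}w_{uv}\,\E\ip{\hat y_u}{\hat y_v}\ge\bigl((1-2\theta)^2-\theta\bigr)\SDP(w)\ge(1-5\theta)\SDP(w).
\]

Given $\Gamma$, choose $x_v\in X$ at random with mean $\hat y_v$, independently for different $v$. Choose $i\in[m]$ uniformly and independently of everything else, and put $\sigma_v=F_{x_v}(z_{v,i})\in[-1,1]$. For every edge $uv$, typicality shows that $\E\,\sigma_u\sigma_v$ is within $\delta$ of $\gamma\,\E\ip{x_u}{x_v}=\gamma\,\E\ip{\hat y_u}{\hat y_v}$. By Lemma~\ref{lem:errors}(b),
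\[
\OPT(w)\ge\gamma(1-5\theta)\SDP(w)-\delta\sum_{uv\in E}|w_{uv}|\ge\gamma(1-5\theta)\SDP(w)-\theta\OPT(w).
\]
It remains to note that $(1+\theta)/(1-5\theta)\le1+12\theta$.
\end{proof}

Let $B$ be the simple random walk on $K_q$, whose eigenvalues are $1$ and $-1/(q-1)$. For an operator $P$ on $L^2(\nu)$, write $\widetilde P=P^{\otimes m}\otimes B$. This acts on functions on $\Omega=Z^m\times[q]$, equipped with the product measure $\mu$. If $P$ is positive semidefinite with norm at most $1$, then the spectrum of $\widetilde P$ lies in $[-1/(q-1),1]$. So every vector-valued function $Y$ on $\Omega$ with $|Y|\le1$ satisfies
\begin{equation}\label{eq:psd}
\ip{Y}{\widetilde PY}\ge-\frac1{q-1}.
\end{equation}

We now sample a graph whose vector colorings are constrained by several walks at once. Sampling a finite graph from a distribution on pairs is a familiar step in integrality gap constructions, as in \cite{FLS}. The use of Grothendieck's inequality to control the sample is taken from Gu\'edon and Vershynin \cite{GV}.

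\begin{lemma}\label{lem:sample}
Let $\cP$ be a finite nonempty family of $\gamma$-linear walks, and let $0<\zeta<1$. There are an integer $m$ and a graph $G$ with $\chi(G)\le q$ and $K(G)\le(1+12\theta)/\gamma$ that have the following property. Suppose that $(y_v)_{v\in V}$ are unit vectors whose inner products along edges lie in $[\beta_1,\beta_2]\subseteq[-1,1]$. Then there is a vector-valued function $Y$ on $\Omega$ with $|Y|\le1$ such that
\[
\beta_1-\zeta\le\ip{Y}{\widetilde PY}\le\beta_2+\zeta\qquad\text{for all }P\in\cP.
\]
\end{lemma}

\begin{proof}
Put $\tau=\zeta/6$, $\Delta=\lceil9/\tau^2\rceil$, $D=|\cP|\Delta$ and $\delta=\theta/(D(2D+1))$. Call a pair of points of $\Omega$ \emph{good} if their last coordinates differ and their components in $Z^m$ form a $\delta$-typical pair. By the law of large numbers, we can fix $m$ so that, for every $P\in\cP$, a step of $\widetilde P$ is good with probability at least $1-\tau$.

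Let $N\ge|\Omega|$ be large. For each $\omega\in\Omega$, take a set $V_\omega$ of $\lceil N\mu(\omega)\rceil$ vertices with label $\omega$, and give each $u\in V_\omega$ the weight $p_u=\mu(\omega)/|V_\omega|\le1/N$. The union $V$ of these sets has at most $2N$ vertices. For each $u\in V_\omega$, each $P\in\cP$ and each $j\in[\Delta]$, independently, choose $\omega'$ with probability $\widetilde P(\omega,\omega')$ and then choose a uniform vertex $v(u,P,j)\in V_{\omega'}$. If $\omega,\omega'$ is a good pair, call the choice good and join $u$ to $v(u,P,j)$. The last coordinate properly colors the resulting graph $G$, and each vertex makes $D$ choices. Lemma~\ref{lem:round} therefore gives the bound on $K(G)$.

For $\alpha\in\R^V$, let $\ov\alpha(\omega)$ be the average of $\alpha$ over $V_\omega$. Define bilinear forms
\[
S_P(\alpha,\beta)=\sum_{u\in V}\frac{p_u}{\Delta}\sum_{j\text{ good}}\alpha_u\beta_{v(u,P,j)},
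\qquad
U_P(\alpha,\beta)=\ip{\ov\alpha}{\widetilde P\,\ov\beta},
\]
where the inner sum is over the good choices made by $u$ for $P$. Fix $\alpha,\beta\in\{\pm1\}^V$. Then $|\E S_P(\alpha,\beta)-U_P(\alpha,\beta)|\le\tau$. Since $\sum_u\Delta(p_u/\Delta)^2\le1/(N\Delta)$, Hoeffding's inequality shows that $S_P(\alpha,\beta)$ differs from its mean by more than $\tau$ with probability at most $2e^{-\tau^2N\Delta/2}\le2e^{-9N/2}$. There are at most $16^N|\cP|$ triples $(\alpha,\beta,P)$. So for large $N$ we can fix an outcome in which
\[
|S_P(\alpha,\beta)-U_P(\alpha,\beta)|\le2\tau\qquad\text{for all }\alpha,\beta\in\{\pm1\}^V\text{ and }P\in\cP.
\]

Now take unit vectors $y_v$ as in the statement, and put $Y=\ov y$. Extend both forms to vectors by replacing products with inner products. Grothendieck's inequality, applied to $S_P-U_P$, gives $|S_P(y,y)-\ip{Y}{\widetilde PY}|\le2\kappa\tau\le4\tau$. Moreover, $S_P(y,y)$ is a nonnegative combination of inner products along edges, with total weight $S_P(\one,\one)\in[1-2\tau,1]$. In particular $G$ has an edge, and $S_P(y,y)\in[\beta_1-2\tau,\beta_2+2\tau]$. Since $6\tau=\zeta$, the lemma follows.
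\end{proof}

To prove the main theorem, we find a line of $\gamma$-linear operators that starts at a walk and ends at a positive semidefinite operator. The latter is allowed to have negative entries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\theta\in(0,1/10]$ so that $(1+12\theta)\kappa/(1-\theta)\le\kappa+\varepsilon$, and take $d$ and $X$ as above. Apply Lemma~\ref{lem:dual} to the complete bipartite graph whose two sides are copies of $X$. This gives a random pair $z,z'\in\{\pm1\}^X$ with
\[
\E\,z(x)z'(x')=\ip{x}{x'}/\kappa\qquad\text{for all }x,x'\in X.
\]
These identities survive if we swap $z$ and $z'$, or negate both. We may thus assume that the distribution of the pair is invariant under both operations. Let $\nu$ be the distribution of $z$, let $Z$ be its support, and put $F_x(z)=z(x)$. Each $F_x$ has mean zero, and $(z,z')$ is a step of a $(1/\kappa)$-linear walk $Q$.

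For every linear combination $F=\sum_xc_xF_x$ we have
\[
\frac1\kappa\Bigl|\sum_xc_xx\Bigr|^2=\ip{F}{QF}\le\|F\|_2^2 .
\]
Hence $F_x\mapsto x/\sqrt\kappa$ extends to a well-defined linear map $T$ of norm at most $1$ on the span of the $F_x$. Extend $T$ by zero on the orthogonal complement, and put $R=T^*T$. Then $R$ is positive semidefinite and $(1/\kappa)$-linear, with $\|R\|\le1$ and $R\one=0$. For $s\in\mathbb C$, define
\[
P_s=J+(1-\theta)\bigl((1-s)(Q-J)+sR\bigr).
\]
These operators have the following four properties.
\begin{enumerate}
\item[(i)] Every $P_s$ is $\gamma$-linear with $\gamma=(1-\theta)/\kappa$, because $JF_x=0$.
\item[(ii)] There is $\eta\in(0,1)$ such that $P_s$ is a walk for all $s\in[0,\eta]$. Indeed, $P_s$ is self-adjoint and fixes $\one$ for real $s$, and all entries of $P_0=\theta J+(1-\theta)Q$ are strictly positive.
\item[(iii)] If $s$ is within distance $\theta/2$ of $[0,1]$, then $\|P_s\|\le1$. Indeed, $P_s$ fixes the constants and preserves their orthogonal complement, on which its norm is at most $(1-\theta)(|1-s|+|s|)\le1-\theta^2$.
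\item[(iv)] The operator $P_1=J+(1-\theta)R$ is positive semidefinite.
\end{enumerate}

Let $\xi>0$ be small. Take $\zeta$ and $S\subseteq[0,\eta]$ from Lemma~\ref{lem:propagate} with $r=\theta/2$. By (i) and (ii), we can apply Lemma~\ref{lem:sample} to $\cP=\{P_s:s\in S\}$. It gives a graph $G$ with $\chi(G)\le q$ and $K(G)\le(1+12\theta)/\gamma\le\kappa+\varepsilon$.

Put $\beta=1/(\vartheta(\ov G)-1)\in(0,1]$, and take a strict vector coloring of $G$ with inner product $-\beta$ on every edge. Let $Y$ be the function supplied by Lemma~\ref{lem:sample}, and consider the real polynomial
\[
f(s)=\ip{Y}{(P_s^{\otimes m}\otimes B)Y}+\beta .
\]
We have $|f|\le\zeta$ on $S$. By (iii), we also have $|f|\le2$ within distance $\theta/2$ of $[0,1]$, however large $m$ is. Lemma~\ref{lem:propagate} gives $|f(1)|\le\xi$. On the other hand, (iv) and \eqref{eq:psd} give $f(1)\ge\beta-1/(q-1)$. Therefore
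\[
\frac1{\vartheta(\ov G)-1}\le\frac1{q-1}+\xi,
\]
which implies $\vartheta(\ov G)\ge q-\varepsilon$ if $\xi$ is small enough in terms of $q$ and $\varepsilon$.
\end{proof}

For the vector chromatic number, the edges provide only inequalities, which cannot be extrapolated. We need a single operator that is both a walk and positive semidefinite, and this costs a factor of order $\sqrt d$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $\theta=1/10$, so that $d=O(\log q)$, and let $Z=\{\pm1\}^d$ with the uniform measure. The set of vectors $\E[F(z)z]$, over all $F\colon Z\to[-1,1]$, is compact and convex. Its support function is $y\mapsto\E|\ip{y}{z}|$, which is at least $|y|/\sqrt3$ by Khintchine's inequality. So for each $x\in X$ there is $F_x\colon Z\to[-1,1]$ with $\E[F_x(z)z]=x/2$. Replacing $F_x$ by its odd part, we may assume that $F_x(-z)=-F_x(z)$.

Let $P$ be the operator whose kernel with respect to $\nu$ is
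\[
\frac12\Bigl(1+\frac{\ip{z}{z'}}{\sqrt d}\Bigr)^2=\frac12+\frac{\ip{z}{z'}}{\sqrt d}+\frac{\ip{z}{z'}^2}{2d}.
\]
The kernel is nonnegative and has average $1$ in each variable, so $P$ is a walk. Each term on the right is positive semidefinite, so $P$ is too. Only the middle term acts on odd functions, so $P$ is $\gamma$-linear with $\gamma=1/(4\sqrt d)$.

Lemma~\ref{lem:sample} with $\cP=\{P\}$ gives a graph $G$ with $\chi(G)\le q$ and $K(G)\le9\sqrt d$. Apply the last part of that lemma to an optimal vector coloring. Together with \eqref{eq:psd}, it yields
\[
-\frac1{q-1}\le-\frac1{\chiv(G)-1}+\zeta .
\]
For small enough $\zeta$, this gives $\chiv(G)\ge q-\varepsilon$.
\end{proof}

The remaining construction applies the extrapolation to the signs themselves.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By \eqref{eq:ammn}, there are an integer $n$, weights $w$ on $K_n$ and unit vectors $a_1,\dots,a_n$ with $\OPT(w)=1$ and $\sum_{i<j}w_{ij}\ip{a_i}{a_j}\ge q+1$. Choose $\delta\in(0,1)$ with $1/(1-\delta)\le1+\varepsilon$, and choose $\xi\in(0,1)$ with $\xi\sum|w_{ij}|<1/q$. Take $\zeta$ and $S$ from Lemma~\ref{lem:propagate} with $r=\delta/2$ and $\eta=\delta/4$.

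Let $G$ have vertex set $\{\pm1\}^m\times[n]$, with $(z,i)$ adjacent to $(z',j)$ when $\ip{z}{z'}\le-(1-\delta)m$. The vectors $z/\sqrt m$ show that $\chiv(G)\le2+\varepsilon$. Suppose that $K(G)\le q$. Assign the vector $a_i$ to $(z,i)$. Lemma~\ref{lem:dual} gives random functions $\sigma_i\colon\{\pm1\}^m\to\{\pm1\}$ with $\E\,\sigma_i(z)\sigma_j(z')=\ip{a_i}{a_j}/q$ on all edges.

On $\{\pm1\}$ with the uniform measure, consider the operator $P_s=J-(1-\delta/2)(1-s)(I-J)$, and put
\[
f_{ij}(s)=\E\ip{\sigma_i}{P_s^{\otimes m}\sigma_j}-\ip{a_i}{a_j}/q .
\]
Within distance $\delta/2$ of $[0,1]$ we have $\|P_s\|\le1$, so $|f_{ij}|\le2$ there. For $s\in S$, the operator $P_s$ is a walk whose steps have correlation at most $-(1-3\delta/4)$. For large $m$, a step $(z,z')$ of $P_s^{\otimes m}$ therefore satisfies $\ip{z}{z'}\le-(1-\delta)m$ with probability at least $1-\zeta/2$. Thus $|f_{ij}|\le\zeta$ on $S$, and so $|f_{ij}(1)|\le\xi$.

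Since $P_1=J$, this says that the averages $\ov\sigma_i\in[-1,1]$ of the functions $\sigma_i$ satisfy $|\E\,\ov\sigma_i\ov\sigma_j-\ip{a_i}{a_j}/q|\le\xi$. Hence $\OPT(w)\ge(q+1)/q-\xi\sum|w_{ij}|>1$, a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:lb}

Following Alon and Berger \cite{AB}, we transplant a hard instance into $G$ by giving the vertices random labels. The signs may depend on all of the labels, and we do not assume that $G$ is an expander. The next lemma replaces that assumption: an average over the neighbors of $u$ is nearly independent of the label of $u$.

We use the contraction principle in the following form \cite[Lemma~26.9]{SB}. If $\alpha_u$ are independent uniform signs, $T\subseteq\R^V$ is bounded, and $\varphi_u\colon\R\to\R$ are $1$-Lipschitz, then
\[
\E\sup_{s\in T}\sum_u\alpha_u\varphi_u(s_u)\le\E\sup_{s\in T}\sum_u\alpha_us_u .
\]

\begin{lemma}\label{lem:decouple}
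Let $P$ be a walk on $(V,\mu)$, and put $\rho=\E\|P\alpha\|_1$, where $\alpha\in\{\pm1\}^V$ is uniform. Let $(x_u)_{u\in V}$ be independent uniform elements of a set $X$ of size $L$. For $x\in X$, let $g_x\colon V\to[-1,1]$ be a random function, which may depend on the $x_u$ in any way. Then
\[
\E\sum_{u\in V}\mu(u)\,|(Pg_{x_u})(u)|\le\frac1L\sum_{x\in X}\E\|Pg_x\|_1+L\rho .
\]
\end{lemma}

\begin{proof}
Fix $x\in X$. Let $b_u=\one[x_u=x]$, and let $(b'_u)$ be an independent copy of $(b_u)$. Taking suprema over all $g\colon V\to[-1,1]$, we have
\begin{align*}
\E\sum_u\mu(u)\Bigl(b_u-\frac1L\Bigr)|(Pg_x)(u)|
&\le\E\sup_g\sum_u(b_u-b'_u)\mu(u)|(Pg)(u)|\\
&=\E\sup_g\sum_u\alpha_u(b_u-b'_u)\mu(u)|(Pg)(u)|\\
&\le\E\sup_g\ip{\alpha}{Pg}=\rho .
\end{align*}
The first step is Jensen's inequality. The second holds because the $b_u-b'_u$ are independent and symmetric. The third is the contraction principle with $\varphi_u(s)=(b_u-b'_u)|s|$. Now sum over $x$.
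\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
By the definition of $\kappa$, there are an $n\times n$ matrix $C$ with $\sum|C_{ij}|=1$ and unit vectors $a_i,b_j$ such that
\[
A:=\sum_{i,j}C_{ij}\ip{a_i}{b_j}\ge(\kappa-\varepsilon/2)A_0,
\qquad\text{where }A_0=\max_{\varphi,\psi\in\{\pm1\}^n}\sum_{i,j}C_{ij}\varphi_i\psi_j>0.
\]
A graph of average degree at least $4D$ has a bipartite subgraph of minimum degree at least $D$. So we may assume that $G$ is bipartite, with sides $V_1,V_2$ and minimum degree at least $D$. Let $P$ be the simple random walk on $G$ and $\mu$ its stationary measure. Then $\mu(V_2)=1/2$ and $\rho\le D^{-1/2}$.

Give the vertices independent uniform labels $\ell(v)\in[n]$. Assign $a_{\ell(u)}$ to $u\in V_1$ and $b_{\ell(v)}$ to $v\in V_2$. Given the labels, choose $\sigma$ by Lemma~\ref{lem:dual} with $K=K(G)$. Put $g_j(u)=C_{\ell(u)j}\sigma_u$ on $V_1$ and $g_j=0$ on $V_2$, so that $Pg_j$ vanishes on $V_1$. For every $v\in V_2$,
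\[
\E\,\sigma_v(Pg_{\ell(v)})(v)=\frac{A}{n^2K}.
\]

Next, for $v\in V_2$, write $(Pg_j)(v)=\sum_iC_{ij}\varphi_v(i)$, where $\varphi_v(i)=\sum_uP(v,u)\sigma_u\one[\ell(u)=i]$. The fraction of neighbors of $v$ with label $i$ is $1/n+e_v(i)$, where $\E|e_v(i)|\le D^{-1/2}$. As $\varphi_v(i)$ lies within $|e_v(i)|$ of the interval $[-1/n,1/n]$, we get
\[
\E\sum_j|(Pg_j)(v)|\le A_0/n+D^{-1/2}.
\]
Lemma~\ref{lem:decouple} now gives
\[
\frac{A}{2n^2K}\le\frac1{2n}\Bigl(\frac{A_0}{n}+D^{-1/2}\Bigr)+nD^{-1/2}.
\]
Thus $A/K\le A_0+3n^3D^{-1/2}$, and so $K\ge\kappa-\varepsilon$ once $D$ is large.
\end{proof}

For part (b), we take the walk from an optimal Gram matrix. As in the lower bound for complete graphs in \cite{AMMN}, the obstruction is that a bounded linear function on a high-dimensional sphere is small on average.

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Put $K=K(G)$ and $\lambda=1/(\chiv(G)-1)$, and take $M$ attaining the maximum in Lemma~\ref{lem:gram}. The matrix $W=\lambda(M-I)$ is nonnegative and supported on the edges of $G$, and its spectrum lies in $[-\lambda,1]$. It has a nonnegative unit eigenvector $p$ with eigenvalue $1$. Restrict to the support of $p$, and put $\mu(u)=p_u^2$ and $P(u,v)=W_{uv}p_v/p_u$. Then $P$ is a walk whose steps are edges of $G$, and its spectrum lies in $[-\lambda,1]$.

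The polynomial $(1-s)(s+\lambda)$ is nonnegative on this spectrum, so $\|Pg\|_2^2\le(1-\lambda)\ip{g}{Pg}+\lambda\|g\|_2^2$ for every $g$. Consequently, for a random function $g$,
\begin{equation}\label{eq:kill}
\text{if }|g|\le b\text{ and }\E\,g(u)g(v)=0\text{ for every edge }uv,\text{ then }\E\|Pg\|_1\le b\sqrt\lambda .
\end{equation}
In particular, $\rho\le\sqrt\lambda$ in Lemma~\ref{lem:decouple}.

Let $t=\lfloor\log(1/\lambda)/(6\log20)\rfloor$, so that $20^{3t}\sqrt\lambda\le1$. Since $K\ge1$, it suffices to prove that $K\ge\sqrt t/3$ when $t\ge1$. Take a $1/2$-net of the unit sphere of $\R^t$ with at most $5^t$ points, and close it under sign changes and cyclic shifts of the coordinates. The resulting set $X$ has size $L$ with $t\le L\le20^t$. A uniform $x\in X$ satisfies $\E\,xx^{\mathsf T}=I/t$, and $\max_{x\in X}\ip{x}{c}\ge|c|/2$ for every $c\in\R^t$.

Assign independent uniform vectors $x_v\in X$ to the vertices. Given these, choose $\sigma$ by Lemma~\ref{lem:dual}, and put
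\[
c(u)=\sum_vP(u,v)\sigma_vx_v .
\]
In what follows, expectations involving $u$ include an average over $u\sim\mu$. We bound $\E|c(u)|$ from above and from below.

For $x\in X$, define
\[
r_x(v)=L\one[x_v=x]-1,
\qquad
h_x(v)=\bigl(L\one[x_v=x]-t\ip{x}{x_v}\bigr)\sigma_v .
\]
The function $r_x$ satisfies the hypothesis of \eqref{eq:kill} with $b=L$. So does $h_x$, with $b=2L$, since for each edge $vv'$ we have
\[
\E\,h_x(v)h_x(v')=\frac1K\Bigl|\E\bigl(L\one[x_v=x]-t\ip{x}{x_v}\bigr)x_v\Bigr|^2=\frac{|x-x|^2}{K}=0 .
\]
Now $t\ip{x}{x_v}\sigma_v=(1+r_x(v))\sigma_v-h_x(v)$, where $1+r_x\ge0$. As $P$ has nonnegative entries and fixes $\one$,
\[
t\ip{x}{c(u)}\le1+|(Pr_x)(u)|+|(Ph_x)(u)| .
\]
Maximizing over $x$, and bounding the maximum of the last two terms by their sum over $X$, gives
\begin{equation}\label{eq:upper}
\E|c(u)|\le\frac2t\bigl(1+3L^2\sqrt\lambda\bigr).
\end{equation}

For the lower bound, note that independent uniform $x,x'\in X$ have $\E\ip{x}{x'}^2=1/t$. Hence $\E\,\sigma_u\ip{x_u}{c(u)}=1/(tK)$. Apply Lemma~\ref{lem:decouple} to $g_x(v)=\sigma_v\ip{x}{x_v}$, for which $(Pg_x)(u)=\ip{x}{c(u)}$. The average of $|\ip{x}{c}|$ over $x\in X$ is at most $|c|/\sqrt t$, so
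\[
\frac1{tK}\le\E|\ip{x_u}{c(u)}|\le\frac{\E|c(u)|}{\sqrt t}+L\sqrt\lambda .
\]
Combining this with \eqref{eq:upper} and the choice of $t$, we conclude that
\[
\frac1K\le\frac2{\sqrt t}\bigl(1+3\cdot20^{-t}\bigr)+t\cdot20^{-2t}\le\frac3{\sqrt t}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Together with \eqref{eq:ammn}, our results give
\[
\Omega\bigl(\sqrt{\log\chiv(G)}\bigr)\le K(G)\le O\bigl(\log\vartheta(\ov G)\bigr).
\]
Each bound is attained up to a constant factor, even among graphs for which $\chiv(G)$, $\vartheta(\ov G)$ and $\chi(G)$ differ by less than $1$. Neither bound holds if the two parameters are exchanged. Large gaps between these two parameters have been studied before, for instance by Balla \cite{Balla}. By Theorem~\ref{thm:lb}(b), the graphs of Theorem~\ref{thm:main} exhibit such a gap: for $\varepsilon\le1$, their vector chromatic number is bounded by an absolute constant.

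We have not determined the order of $K(G)$ for a general graph, and we do not know whether some efficiently computable parameter is bounded exactly when $K(G)$ is. The graphs in Theorem~\ref{thm:main} are also very large compared with $q$. It would be interesting to know how fast $\vartheta(\ov G)$ can grow with the number of vertices while $K(G)$ stays bounded.

\end{document}
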